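\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\EB}{\mathrm{EB}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Fidelity and Iterates of PPT Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kennedy, Manor and Paulsen proved that every unital or trace preserving PPT map is asymptotically entanglement breaking. We give a short proof of their theorem from two elementary facts about positive $2\times 2$ block matrices. The fidelity of two states can only increase under iteration, and for a PPT channel its convergence forces the limiting states to commute. No idempotents, C*-algebra theory or spectral theory of the map are needed. The method also gives a uniform statement for compositions of different PPT channels.
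\end{abstract}

\maketitle

\section{General Introduction}

A \emph{quantum channel} on the matrix algebra $M_n$ is a linear map that is completely positive (\emph{CP}) and preserves the trace. A map $\phi$ is \emph{PPT} if both $\phi$ and $T\circ\phi$ are CP, where $T$ is the transpose. Entanglement breaking maps are PPT, but a PPT map can transmit some entanglement, and one would like to know how much of it survives repeated use.

Christandl \cite{Ch} conjectured that none survives two uses. This is true for $n\le 3$ \cite{CYT,CMW}, while a recent preprint \cite{OAI} gives a counterexample that is a channel on $M_{21}$. Kennedy, Manor and Paulsen \cite{KMP} proved an asymptotic version in every dimension: if $\phi$ is PPT and either unital or trace preserving, then $d(\phi^k,\EB)\to0$, where $\EB$ is the set of entanglement breaking maps.

Their proof finds an idempotent in the closed semigroup generated by $\phi$, makes its range a C*-algebra by the Choi--Effros theorem, shows from the structure of finite dimensional C*-algebras that this algebra is abelian, and returns to the iterates by a spectral argument. We give a proof that needs none of these steps. For positive matrices $A$ and $B$, we maximize $\re\Tr X$ subject to
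\[
\begin{pmatrix} A & X\\ X^* & B\end{pmatrix}\ge 0 .
\]
After a PPT channel has been applied to $A$ and $B$, the old maximum can be matched by a \emph{self-adjoint} $X$. So the maxima are non-decreasing under iteration, and in the limit there is a self-adjoint maximizer. But a maximizer satisfies $X^2=AB$, so in the limit $A$ and $B$ commute. A channel with commuting outputs is entanglement breaking.

Section 2 fixes notation and recalls two standard facts, with proofs. Section 3 proves the theorem and compares the argument with earlier work. Section 4, which is not needed for the theorem, treats compositions of different maps.

\section{Basics}

All maps are linear maps on $M_n$. The distance $d$ may be taken in any norm, since the space of maps is finite dimensional. The channels form a compact subset of this space. As in \cite{HSR}, a map $\phi$ is \emph{entanglement breaking} if it is a finite sum
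\[
\phi(X)=\sum_i \Tr(Q_iX)\,P_i, \qquad P_i,Q_i\ge0 .
\]
Equivalently, its Choi matrix is separable.

The adjoint $\phi^*$ is defined by $\Tr(\phi^*(Y)X)=\Tr(Y\phi(X))$. Taking adjoints preserves positivity and complete positivity, and exchanges unital and trace preserving maps. It preserves $\EB$, because it exchanges $P_i$ and $Q_i$. It also preserves the PPT property, because $T\circ\phi^*=T\circ(T\circ\phi)^*\circ T$, and composing a CP map with $T$ on both sides just replaces its Kraus operators by their complex conjugates.

The following is well known; compare \cite[Lemma 3.1]{RJP}.

\begin{lemma}\label{diagonal}
If $\psi$ is a positive map and $\psi(A)$ commutes with $\psi(B)$ for all $A,B\ge0$, then $\psi$ is entanglement breaking.
\end{lemma}

\begin{proof}
The matrices $\psi(A)$ with $A\ge0$ are diagonal in a common orthonormal basis, and by linearity so is every $\psi(X)$. If $P_1,\dots,P_n$ are the projections onto the basis vectors, then $\psi(X)=\sum_i\Tr(\psi^*(P_i)X)\,P_i$.
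\end{proof}

For $A,B\ge0$, let
\[
\cC(A,B)=\left\{X\in M_n : \begin{pmatrix} A & X\\ X^* & B\end{pmatrix}\ge 0\right\}.
\]
This convex set has the familiar description \cite[Section 1.3]{Bh}
\begin{equation}\label{corners}
\cC(A,B)=\{A^{1/2}CB^{1/2} : \|C\|\le1\}.
\end{equation}
Indeed, $\left(\begin{smallmatrix} I&C\\ C^*&I\end{smallmatrix}\right)\ge0$ exactly when $\|C\|\le1$. Multiplying on both sides by $A^{1/2}\oplus B^{1/2}$ gives the inclusion $\supseteq$, with equality if $A$ and $B$ are invertible. For $\subseteq$ in general, apply this to $A+\varepsilon I$ and $B+\varepsilon I$, and take a limit point of the resulting contractions as $\varepsilon\to0$.

The \emph{fidelity} of $A$ and $B$ (see \cite{U} and \cite[Section 3.2]{W}) is
\[
F(A,B)=\max\{\re\Tr X : X\in\cC(A,B)\}.
\]
By \eqref{corners}, it equals the trace norm $\|B^{1/2}A^{1/2}\|_1$. In particular, $F$ is continuous.

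\section{The Asymptotic Result}

We begin with the one step that depends on the PPT hypothesis.

\begin{lemma}\label{average}
Let $\phi$ be a PPT channel and let $A,B\ge0$. Then $\cC(\phi(A),\phi(B))$ contains a self-adjoint matrix $H$ with $\Tr H=F(A,B)$.
\end{lemma}

\begin{proof}
Choose $X\in\cC(A,B)$ with $\re\Tr X=F(A,B)$. Then
\[
\begin{pmatrix} \phi(A) & \phi(X)\\ \phi(X)^* & \phi(B)\end{pmatrix}\ge0
\quad\text{and}\quad
\begin{pmatrix} \phi(A) & \phi(X)^*\\ \phi(X) & \phi(B)\end{pmatrix}\ge0 .
\]
The first matrix comes from applying $\phi$ to each block of $\left(\begin{smallmatrix} A&X\\ X^*&B\end{smallmatrix}\right)$. The second comes from applying $T\circ\phi$ to each block and then transposing the whole matrix. Averaging the two shows that $H=\frac12(\phi(X)+\phi(X)^*)$ lies in $\cC(\phi(A),\phi(B))$. Since $\phi$ preserves the trace, $\Tr H=\re\Tr X$.
\end{proof}

\begin{lemma}\label{commute}
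Let $A,B\ge0$. If $\cC(A,B)$ contains a self-adjoint matrix $H$ with $\Tr H=F(A,B)$, then $AB=BA$.
\end{lemma}

\begin{proof}
Let $V$ and $W$ be the two $2n\times n$ block columns of $\left(\begin{smallmatrix} A&H\\ H&B\end{smallmatrix}\right)^{1/2}$, so that
\[
A=V^*V,\qquad B=W^*W,\qquad H=V^*W .
\]
Put $Y=WV^*$ and $K=Y^*-Y$. Then
\begin{equation}\label{square}
AB-H^2=V^*(VW^*-WV^*)W=V^*KW .
\end{equation}
For a unitary $U\in M_{2n}$, replacing $W$ by $UW$ does not change $W^*W$, so $V^*UW\in\cC(A,B)$. As $K$ is skew-adjoint, we may take $U=e^{tK}$ with $t$ real. By hypothesis, the function $t\mapsto\re\Tr(V^*e^{tK}W)$ then has a maximum at $t=0$. Its derivative there is
\[
\re\Tr(KY)=\tfrac12\Tr(K^*K),
\]
so $K=0$. Hence $AB=H^2$, and taking adjoints gives $BA=H^2$.
\end{proof}

Passing to a limit turns the conclusion of the first lemma into the hypothesis of the second.

\begin{prop}\label{limit}
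Let $\phi$ be a PPT channel. Then every limit point $\psi$ of the sequence $(\phi^k)$ has commuting outputs, and so is entanglement breaking.
\end{prop}

\begin{proof}
Suppose that $\phi^{k_j}\to\psi$. Fix $A,B\ge0$ and put $f_k=F(\phi^k(A),\phi^k(B))$. For each $k\ge1$, Lemma~\ref{average} gives a self-adjoint matrix
\[
H_k\in\cC(\phi^k(A),\phi^k(B)) \quad\text{with}\quad \Tr H_k=f_{k-1}.
\]
In particular, $f_{k-1}\le f_k$. By continuity $f_{k_j}\to F(\psi(A),\psi(B))$, and by monotonicity the whole sequence $(f_k)$ has this limit.

The sequence $(H_{k_j})$ is bounded, by \eqref{corners}, so it has a limit point $H$. This matrix is self-adjoint, lies in $\cC(\psi(A),\psi(B))$, and has trace $\lim_j f_{k_j-1}=F(\psi(A),\psi(B))$. By Lemma~\ref{commute}, $\psi(A)$ and $\psi(B)$ commute. Now apply Lemma~\ref{diagonal}.
\end{proof}

\begin{thm}[Kennedy--Manor--Paulsen]\label{main}
If $\phi:M_n\to M_n$ is PPT and is either unital or trace preserving, then $d(\phi^k,\EB)\to0$.
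\end{thm}

\begin{proof}
If $\phi$ is trace preserving, then its iterates lie in a compact set, and all their limit points are in $\EB$ by Proposition~\ref{limit}. Hence $d(\phi^k,\EB)\to0$. If $\phi$ is unital, apply this to the PPT channel $\phi^*$ and take adjoints.
\end{proof}

\begin{remark}
As noted in \cite{KMP}, Theorem~\ref{main} also follows from the work of Lami and Giovannetti \cite{LG}. Their criterion for the limit points to be entanglement breaking is also one of commutativity, and it rests on the structure theory of the peripheral eigenspaces of a channel.

It is now known that some power of a PPT map actually belongs to $\EB$. Rahaman, Jaques and Paulsen \cite{RJP} proved this for unital channels, using multiplicative domains and a ball of separable states. Hanson, Rouz\'e and Stilck Fran\c{c}a \cite{HRF} proved it for channels with a faithful invariant state, using the Perron--Frobenius theory of irreducible maps. Park \cite{Park} deduced the general case from \cite{HRF} by a splitting argument and induction on the dimension. That conclusion is stronger than Theorem~\ref{main}, its proof is considerably longer, and we do not recover it here.
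\end{remark}

\begin{remark}
The idea of deducing commutativity from the preservation of fidelity goes back to the no-broadcasting theorem of Barnum, Caves, Fuchs, Jozsa and Schumacher \cite{BCFJS}. The largest trace of a self-adjoint element of $\cC(A,B)$ is Matsumoto's fidelity $F_M(A,B)$, which is the trace of the geometric mean of $A$ and $B$ \cite{Ma,CS}. In this language, Lemma~\ref{average} gives
\[
F(A,B)\le F_M(\phi(A),\phi(B))\le F(\phi(A),\phi(B)).
\]
For related comparisons between the off-diagonal block of a PPT matrix and the geometric mean of its diagonal blocks, see \cite{Lee}. Lemma~\ref{commute} says that $F_M$ and $F$ agree only on commuting pairs, a fact for which we claim no novelty. Our contribution is the observation that these two facts suffice to prove Theorem~\ref{main}.
\end{remark}

\section{Compositions of Different Maps}

The proof of Proposition~\ref{limit} does not use that the same channel is applied at each step. In this section we make it quantitative, and obtain convergence that is uniform over all choices of PPT channels. For ergodic sequences of unital channels that are PPT with positive probability, almost sure convergence was proved by Ekblad \cite{Ek}. We write $[A,B]=AB-BA$, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

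\begin{prop}\label{sum}
Let $\phi_1,\dots,\phi_N$ be PPT channels on $M_n$, and put $\Phi_k=\phi_k\circ\cdots\circ\phi_1$. Then for all density matrices $A$ and $B$,
\[
\sum_{k=1}^N\big\|[\Phi_k(A),\Phi_k(B)]\big\|_1^2\le32 .
\]
\end{prop}

\begin{proof}
Let $H$ be any self-adjoint element of $\cC(A,B)$, and define $V$, $W$, $Y$ and $K$ as in the proof of Lemma~\ref{commute}. Then $\Tr Y=\Tr H$, and $\|Y\|_1\le1$ because $\|V\|_2=\|W\|_2=1$. Write $Y=U|Y|$ with $U$ unitary, so that $\|Y\|_1=\Tr(V^*U^*W)\le F(A,B)$. By the Cauchy--Schwarz inequality,
\begin{align*}
\big\|Y-|Y|\big\|_1^2
&\le\big\|(U-I)|Y|^{1/2}\big\|_2^2\,\big\||Y|^{1/2}\big\|_2^2\\
&=2\big(\|Y\|_1-\Tr H\big)\|Y\|_1
\le2\big(F(A,B)-\Tr H\big).
\end{align*}
By \eqref{square} and its adjoint, $\|[A,B]\|_1\le2\|K\|_1\le4\big\|Y-|Y|\big\|_1$. Thus
\[
\|[A,B]\|_1^2\le32\big(F(A,B)-\Tr H\big).
\]

Now put $f_k=F(\Phi_k(A),\Phi_k(B))$, where $\Phi_0=\id$. Apply the last inequality to $\Phi_k(A)$ and $\Phi_k(B)$, with the self-adjoint matrix of trace $f_{k-1}$ given by Lemma~\ref{average}. This bounds the $k$th term of the sum by $32(f_k-f_{k-1})$. These bounds telescope, and $0\le f_k\le1$.
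\end{proof}

\begin{cor}
For each $n$ and each $\varepsilon>0$ there is an integer $N_0$ such that every composition of at least $N_0$ PPT channels on $M_n$ lies within $\varepsilon$ of $\EB$. The same is true for unital PPT maps.
\end{cor}

\begin{proof}
By taking adjoints, it suffices to treat channels. We use the norm on maps induced by the trace norm. Composing with a channel is a contraction in this norm and preserves $\EB$, so $d(\Phi_k,\EB)$ is non-increasing in $k$.

Fix density matrices $A_1,\dots,A_{n^2}$ that span $M_n$, and put
\[
c(\psi)=\sum_{i,j}\big\|[\psi(A_i),\psi(A_j)]\big\|_1^2 .
\]
By Lemma~\ref{diagonal}, the continuous function $c$ has no zero on the compact set of channels $\psi$ with $d(\psi,\EB)\ge\varepsilon$. So $c\ge\delta$ on this set, for some $\delta>0$ that depends only on $n$ and $\varepsilon$. If $d(\Phi_N,\EB)\ge\varepsilon$, then $\Phi_1,\dots,\Phi_N$ all lie in this set, and Proposition~\ref{sum} gives $N\delta\le32n^4$. Hence any $N_0>32n^4/\delta$ will do.
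\end{proof}

\end{document}
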